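\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\hcal}{\mathcal H}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Optimal balancing energy of pairs]{The optimal balancing energy of pairs with cusp CSCK metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smooth divisor in a polarized manifold $(X,A)$ of dimension $n+1$, and suppose that $X\setminus D$ has a CSCK metric of Poincar\'e type in $c_1(A)$. We show that the infimum $E_k$ of the balancing energy of the pair satisfies $E_k^2=(C+o(1))k^{n-2}$. The constant $C$ is given by intersection numbers, and it can be positive in every dimension. For the Hwang--Singer pairs, where J.~Sun obtained the bound $O(k^{n-3/2}(\log k)^{121})$, we prove $E_k^2=O(k^{n-3})$ and find the exact asymptotics for the $L^2$ embedding.
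\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complete K\"ahler metric of constant scalar curvature (CSCK) with cusps along a divisor is expected to give nearly balanced projective embeddings of the pair. J.~Sun and S.~Sun \cite{SS} confirmed this for Riemann surfaces. J.~Sun \cite{Sun} then did so for the circle invariant metrics of Hwang--Singer \cite{HS} on the projective completion of an ample line bundle. This article treats all smooth pairs, with no symmetry, and finds the optimal order of the error.

We begin with the notation of \cite{SS,Sun}. For subvarieties $Y'\subset Y\subset\mathbb{CP}^{N-1}$, the \emph{$\lambda$-center of mass} $\mu(Y,Y',\lambda)$ is the trace-free part of
$$\lambda\int_Y\frac{ZZ^*}{|Z|^2}d\mu_{FS}+(1-\lambda)\int_{Y'}\frac{ZZ^*}{|Z|^2}d\mu_{FS}.$$
Here $\omega_{FS}\in c_1(\mathcal O(1))$, and $d\mu_{FS}=\omega_{FS}^m/m!$ in dimension $m$. The \emph{infimum balancing energy} is the infimum of the Hilbert--Schmidt norm $\|\mu\|_2$ over the $SL(N,\mathbb C)$-orbit of the pair. It vanishes exactly when the pair is $\lambda$-Chow semistable.

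Let $X$ be a projective manifold of dimension $n+1\geq2$, $D$ a smooth divisor and $A$ an ample $\mathbb Q$-line bundle. Throughout, $k$ is large and $kA$ is a line bundle. Put $A_k=kA-D$ and $\hcal_k=H^0(X,A_k)$. For a cusp metric, $\hcal_k$ is the space of $L^2$ sections of $kA$, and an orthonormal basis gives an embedding $\Phi_k$. Let $E_k$ be the infimum balancing energy of $(\Phi_k(X),\Phi_k(D))$ for $\lambda=\frac23$. The main theorem of \cite{Sun} states that for the Hwang--Singer pairs $(\hat L,D,A)$,
\begin{equation}\label{old}
E_k^2\leq\|\mu(\Phi_k(\hat L),\Phi_k(D),\tfrac23)\|_2^2=O(k^{n-3/2}(\log k)^{121}).
\end{equation}

Set $\bar S=-(n+1)(K_X+D)\cdot A^n/A^{n+1}$. For each component $D_j$ of $D$ set
$$v_j=\frac{A^n\cdot D_j}{n!},\qquad S_{D_j}=-n\frac{K_{D_j}\cdot (A|_{D_j})^{n-1}}{A^n\cdot D_j},\qquad \nu_j=n\frac{A^{n-1}\cdot D_j^2}{A^n\cdot D_j},$$
$$\alpha_j=\tfrac12(S_{D_j}-\bar S),\qquad \kappa_j=\max\{0,-\alpha_j-\nu_j/6\}.$$
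We omit $j$ when $D$ is connected. Our main result is the following.

\begin{thm}\label{main}
If $X\setminus D$ has a CSCK metric of Poincar\'e type in $c_1(A)$, then
$$\lim_{k\to\infty}k^{2-n}E_k^2=\frac49\sum_jv_j\kappa_j^2.$$
The same formula holds for the embeddings given by $|kA|$. For every $n\geq1$ there are K\"ahler--Einstein examples where the limit is positive.
\end{thm}

So $E_k^2=O(k^{n-2})$ always holds, and the exponent is optimal. Almost asymptotic Chow stability, as defined in \cite{SS}, requires only $o(k^{n-1})$ for $|kA|$. It implies logarithmic K-semistability by \cite{SSun}.

\begin{cor}
Every such $(X,D,A)$ is $\frac23$-almost asymptotically Chow stable. In particular $(X,D,A,0)$ is K-semistable.
\end{cor}

The last assertion was obtained by Aoi \cite{Aoi}, through cone metrics, under assumptions on holomorphic vector fields.

The pairs of \cite{Sun} have $\kappa=0$, and for them we can say more. Define
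\begin{equation}\label{defW}
W(d)=\sum_{i\geq1}K(id),\qquad K(u)=\frac{u\coth(u/2)-2}{4\sinh^2(u/2)}.
\end{equation}

\begin{thm}\label{ruled}
Let $(\hat L,D,A)$ be a Hwang--Singer pair as in \eqref{old}.
\begin{enumerate}
\item[(a)] The $L^2$ embedding satisfies
$$\lim_{k\to\infty}\frac{\|\mu(\Phi_k(\hat L),\Phi_k(D),\frac23)\|_2^2}{k^{n-3/2}}=\frac49v\alpha^{3/2}\int_0^\infty\Big(\frac{d^2}{ds^2}W(s^{-2})-1\Big)^2ds,$$
and this number is finite and positive.
\item[(b)] $E_k^2=O(k^{n-3})$.
\item[(c)] If $(D,mL)$ is Chow semistable for all large $m$, then $k^{3-n}E_k^2$ converges to the explicit constant \eqref{const}. When $n=1$ this hypothesis holds and the constant is positive. So these surfaces are $\frac23$-Chow unstable for all large $k$.
\end{enumerate}
\end{thm}

We do not decide whether (b) extends to all pairs with $\alpha_j+\nu_j/6>0$.

By (a), the $L^2$ embedding of the CSCK metric cannot prove Theorem \ref{main}. We show instead that $E_k$ is controlled by an \emph{upper} bound for the center of mass of any one embedding. We then change the metric, depending on $k$, so that the errors near $D$ have a favorable sign.

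The division into inside, neck and outside, and the comparison with a theta series in the neck, come from \cite{SS,Sun}. For other work on Bergman kernels near cusps see \cite{AMM,Sun2}. The lower bound uses deformation to the normal cone, as in \cite{RT,SS}. The reduction of (b) to concave functions of one variable is modelled on toric Chow stability \cite{Ono} and on \cite{Sz}. Chow unstable pairs with \emph{conical} K\"ahler--Einstein metrics were found by Nakamura \cite{Na}.

Section \ref{s2} describes the metrics. Section \ref{s3} contains the algebraic arguments, including the proofs of (b) and (c). Section \ref{s4} constructs sections concentrated near $D$. Section \ref{s5} computes the center of mass and completes the proofs.

\section{CSCK Metrics of Poincar\'e Type}\label{s2}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Curvature forms represent first Chern classes, and $S(\omega)=\tr_\omega\operatorname{Ric}(\omega)$. Except in Proposition \ref{lower} and at the end of the article, $D$ is taken connected.

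Use charts $(z,w)$ with $D=\{z=0\}$, and put $t_0=-\log|z|^2$. A metric $\omega$ on $X\setminus D$ is \emph{of Poincar\'e type in $c_1(A)$} if two conditions hold. First, it is quasi-isometric to $dd^c(|w|^2-\log t_0)$, with bounded covariant derivatives. Second, it differs from a smooth form in $c_1(A)$ by $dd^c\psi$, where $\psi=O(\log t_0)$ has bounded derivatives of all positive orders. The symbol $O_\infty$ denotes a bound that also holds for all covariant derivatives in this geometry.

Let $\omega$ be such a metric with constant scalar curvature, necessarily $\bar S$. Auvray \cite{Au} proved that there are a CSCK metric $\omega_D\in c_1(A|_D)$ and $0<\delta<1$ with
\begin{equation}\label{auv}
\omega=\omega_\times+O_\infty(t_0^{-\delta}),\qquad\omega_\times=\omega_D-\alpha^{-1}dd^c\log t_0,\qquad\alpha>0.
\end{equation}
The coefficient is identified by $\bar S=S(\omega_\times)=S_D-2\alpha$.

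Choose a smooth metric $h_0$ on $A$ whose curvature $\omega_0$ is K\"ahler and restricts to $\omega_D$. Choose a smooth metric on $\mathcal O(D)$ whose curvature $\theta$ has $\tr_{\omega_D}\theta|_D=\nu$. Scale it so that $t=-\log|s_D|^2\geq1$, where $s_D$ defines $D$. Then $dd^ct=\theta$ on $X\setminus D$.

\begin{lem}\label{pot}
$\omega=\omega_0+dd^c(u-\alpha^{-1}\log t)$ with $u=O_\infty(t^{-\delta})$.
\end{lem}
\begin{proof}
The equation holds for some $u$ with $du$ bounded, and $dd^cu=O_\infty(t^{-\delta})$ by \eqref{auv}. The mean $\bar u$ of $u$ over $\arg z$ satisfies $\partial_{t_0}^2\bar u=O(t^{-2-\delta})$ and $\partial_{t_0}\bar u=O(t^{-1})$. The circles have length $O(t^{-1})$. Integrating twice therefore gives $u=u_\infty(w)+O(t^{-\delta})$. The function $u_\infty$ is pluriharmonic on $D$, hence constant. Subtract it and apply Schauder estimates on local covers.
\end{proof}

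Next we recall the pairs of \cite{Sun}. Here $\hat L$ is the projective completion of an ample $L\to D$, and $c_1(L)$ contains a CSCK metric of negative scalar curvature. The divisor $D$ is the zero section, and $A=bD-D_\infty$, where $D_\infty$ is the section at infinity and $b>1$ is rational. Write the Hilbert polynomial of $(D,L)$ as
$$P(x)=V(x)(1+\sigma_1x^{-1}+\sigma_2x^{-2}+\cdots),\qquad V(x)=L^nx^n/n!.$$
By \cite{HS} and \cite[Section 2]{Sun}, the metric is determined by a polynomial $F$, positive on $(1,b)$, with
\begin{equation}\label{F}
\begin{gathered}
F''(y)=2\sigma_1y^{n-1}-\bar Sy^n,\qquad F(1)=0,\qquad F'(1)=1,\\
F(b)=F'(b)=0,\qquad F''(b)=2\alpha b^n>0.
\end{gathered}
\end{equation}
Near $D$ let $t$ be defined by the fibre norm, and let $\pi$ be the projection. The metric is $\pi^*\omega_D+dd^cf(t)$, where $x=-f'$ tends to $0$ at $D$ and
\begin{equation}\label{hsprof}
f''=F(b-x)/(b-x)^n=\alpha x^2+O(x^3).
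\end{equation}
We may take $\omega_0=\pi^*\omega_D+(b-1)dd^c\log(1+e^{-t})$ there, which changes the potential by $O_\infty(e^{-t/2})$.

Finally we give the examples for Theorem \ref{main}. Let $Y$ have dimension $n$ and ample canonical bundle, and take $r>3$ with $L=2rK_Y$ very ample. Let $Z_0$ and $Z_\infty$ be the zero and infinity sections of $\hat L\to Y$. Choose a smooth $Z\in|3Z_0|$ disjoint from $Z_\infty$. Let $q:X\to\hat L$ be the double cover branched along $Z+Z_\infty$, and let $D$ be the reduced preimage of $Z_\infty$. Then
$$A=K_X+D=q^*(\pi^*K_Y+\tfrac12Z_0)$$
is ample, so $c_1(A)$ contains a K\"ahler--Einstein metric of Poincar\'e type \cite{Ko}. We have $A|_D=K_Y$ and $D|_D=-rK_Y$. Hence $\alpha=\frac12$, $\nu=-nr$ and $\kappa=(nr-3)/6>0$.

\section{Algebraic Calculations}\label{s3}

\subsection{Chow weights}
Let $N=\dim\hcal_k$. Given an inner product $H$ on $\hcal_k$, put $\rho=\sum|\sigma_i|^2$ for an orthonormal basis $\sigma_i$. For $Y=X,D$ define operators $M_Y=M_Y(H)$ by
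$$\langle M_Y\sigma,\sigma\rangle=\int_Y\frac{|\sigma|^2}{\rho}d\mu_{FS},\qquad M=M_X+\tfrac12M_D.$$
Then $\|\mu\|_2=\frac23\|M-c_k\|_2$, where Riemann--Roch gives
$$c_k=\frac{\vol X+\frac12\vol D}{N}=1-\frac{\bar S}{2k}+O(k^{-2}).$$

A Hermitian operator $B$ defines a decreasing filtration of $\hcal_k$ whose weights are its eigenvalues. Every filtration arises this way, for every $H$. Taking products gives a filtration of $H^0(Y,iA_k)$ for large $i$. Let $e_Y(B)$ be the limit of its total weight divided by $i^{\dim Y+1}$, and put
$$\Ch(B)=e_X(B)+\tfrac12e_D(B)-c_k\tr B.$$
This depends only on the filtration, and is unchanged by adding a scalar to $B$. We use three known facts.
\begin{enumerate}
\item[(G1)] Along the ray $H_s=H(e^{-sB}\cdot,\cdot)$, the function $\tr(BM_Y(H_s))$ increases to $e_Y(B)$. Moreover $M-c_k$ is the gradient of the convex Kempf--Ness function, whose slope at infinity is thus $\Ch(B)$. See \cite{Do2,SSun}; real weights follow from rational ones by continuity.
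\item[(G2)] For a smooth convex function on a Hadamard manifold, the infimum of the norm of the gradient is the supremum of the negative parts of its slopes at infinity \cite{KLM,HiS}. Hence
$$\tfrac32E_k=\max\Big\{0,\sup_{B\neq0}\frac{-\Ch(B)}{\|B\|_2}\Big\}.$$
\item[(G3)] $e_X(B)$ is the integral, over the Okounkov body of $A_k$, of the concave transform $\mathcal G_B$ of the filtration \cite[Theorem A]{BC}. The body has volume $\vol X$. The function $\mathcal G_B$ is monotone in the filtration, and its maximum is the largest eigenvalue of $B$.
\end{enumerate}

\begin{prop}\label{lower}
$\liminf k^{2-n}E_k^2\geq\frac49\sum v_j\kappa_j^2$.
\end{prop}
\begin{proof}
We may assume some $\kappa_j>0$. Split $\hcal_k\cong H^0(A_k-D)\oplus\bigoplus_jH^0(D_j,A_k)$, and let $B$ be $0$ and $-\kappa_j$ on these summands. Then $e_D(B)=-\sum\kappa_j\vol D_j$.

A section of $iA_k$ has weight at most $\min\{0,\min_j\kappa_j(\operatorname{ord}_{D_j}-i)\}$. By Kodaira vanishing the total weight is therefore at most
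$$\sum_j\sum_{r<i}\kappa_j(r-i)h^0(D_j,iA_k-rD_j).$$
It follows that
$$e_X(B)\leq-\sum_j\kappa_j\int_0^1(1-p)\frac{(A_k-pD_j)^n\cdot D_j}{n!}dp.$$
The integral is $\vol D_j\,(\frac12-\frac{\nu_j}{6k}+O(k^{-2}))$, while $c_kh^0(D_j,A_k)=\vol D_j\,(1+\frac{\alpha_j}k+O(k^{-2}))$. Thus $\Ch(B)\leq-k^{n-1}\sum v_j\kappa_j^2+O(k^{n-2})$. Since $\|B\|_2^2\sim k^n\sum v_j\kappa_j^2$, (G2) gives the result.
\end{proof}

The next criterion gives the upper bound. Its first step is a version of the comparison between the $J$-functional and the $L^1$ norm in \cite{BHJ}.

\begin{prop}\label{onesided}
Suppose that $M(H)\leq c_k+\epsilon+\Pi\leq2$ for some $H$, some number $\epsilon\geq0$ and some operator $\Pi\geq0$. Then
$$\tfrac32E_k\leq\|\Pi\|_2+C_n\big(\epsilon N^{1/2}+N^{-1/2}\tr\Pi\big),$$
where $C_n$ depends only on $n$.
\end{prop}
\begin{proof}
By (G2) it suffices to consider $H$-Hermitian $B$ with $\tr B=0$ and $\Ch(B)\leq0$. Let $\lambda_1\geq0$ be the largest eigenvalue and $\|B\|_1$ the trace norm. By (G1),
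$$\int\mathcal G_B=e_X(B)\leq-\tfrac12e_D(B)\leq-\tfrac12\tr(BM_D)\leq2\|B\|_1.$$
For $B'=\min(B,0)$ we have $\mathcal G_{B'}\leq\min(\mathcal G_B,0)$, so
$$\int\min(\mathcal G_B,0)\geq\tr(B'M_X)\geq-2\|B\|_1.$$
Hence $\int|\mathcal G_B|\leq6\|B\|_1$. If $\mathcal G_B(y_0)=\lambda_1$, concavity gives $\lambda_1\leq2\mathcal G_B(\frac{y+y_0}2)-\mathcal G_B(y)$. Integrating in $y$ yields $\lambda_1\vol X\leq6(2^{n+2}+1)\|B\|_1$. So $\lambda_1\leq C_nN^{-1/2}\|B\|_2$.

Now $\tr(M-c_k)=0$ and $B-\lambda_1\leq0$. Therefore
\begin{align*}
\Ch(B)&\geq\tr\big((B-\lambda_1)(M-c_k)\big)\geq\tr\big((B-\lambda_1)(\epsilon+\Pi)\big)\\
&\geq-\|B\|_2\|\Pi\|_2-\lambda_1(N\epsilon+\tr\Pi).\qedhere
\end{align*}
\end{proof}

\subsection{The line bundle case}
For a Hwang--Singer pair, the circle action gives
$$\hcal_k=\bigoplus_{m=k}^{\ell}H^0(D,mL),\qquad\ell=bk-1.$$
Restriction to $D$ is the projection to the summand $m=\ell$. Put
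$$\mathcal I(g)=\int_k^\ell gV\,dx+\tfrac12g(\ell)V(\ell).$$
Let $\mathfrak c$ be the affine function such that $\sum_mg(m)\mathfrak c(m)P(m)=\mathcal I(g)$ for all affine $g$. Its mean for the weights $P(m)$ is $c_k$.

For a fixed affine $p$, the Euler--Maclaurin formula gives
$$\sum_mp(\tfrac mk)P(m)-\Big(1+\frac{\bar S}{2k}\Big)\mathcal I\big(p(\tfrac\cdot k)\big)=\frac{L^n}{n!}\Gamma(p)k^{n-1}+O(k^{n-2}),$$
$$\Gamma(p)=\sigma_2\int_1^bp\,y^{n-2}dy+\frac{\sigma_1}2p(1)-\frac14p(b)F''(b)+\frac1{12}\big[(py^n)'\big]_1^b.$$
The term of order $k^n$ is a multiple of $\int_1^bpF''+p(1)$, which vanishes by \eqref{F}. Consequently $\mathfrak c=1-\bar S/2k+O(k^{-2})$ on $[k,\ell]$. Let $p_0=y-\bar y$ with $\int_1^bp_0y^ndy=0$, and put $\mathcal E_k^2=\frac49\sum_m(\mathfrak c(m)-c_k)^2P(m)$. Taking $p=p_0$ gives
\begin{equation}\label{const}
\lim k^{3-n}\mathcal E_k^2=\frac49\,\frac{L^n}{n!}\,\frac{\Gamma(p_0)^2}{\int_1^bp_0^2y^ndy}.
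\end{equation}

\begin{lem}\label{concave}
For large $k$, every concave piecewise affine $g$ on $[k,\ell]$ with integer break points satisfies $\mathcal I(g)\geq\sum_mg(m)\mathfrak c(m)P(m)$.
\end{lem}
\begin{proof}
Put $Q=\mathfrak cP$. It suffices to treat $g=-(x-m)_+$. By Euler--Maclaurin, the difference of the two sides is then the polynomial
\begin{align*}
U(m)={}&\int_m^\ell(x-m)(Q-V)dx+\frac{\ell-m}2(Q-V)(\ell)\\
&+\sum_{i\geq1}\frac{\mathsf B_{2i}}{(2i)!}\Big[\partial_x^{2i-1}\big((x-m)Q\big)\Big]_{x=m}^{x=\ell},
\end{align*}
where $\mathsf B_{2i}$ are the Bernoulli numbers. We have $U(k)=U(\ell)=0$.

As polynomials in $y$, $k^{1-n}(Q-V)(ky)\to\frac{L^n}{2\,n!}F''(y)$. Hence $k^{-n-1}U(ky)\to\frac{L^n}{2\,n!}F(y)$. Also
$$-U'(\ell)=\tfrac12(Q-V)(\ell)+\tfrac16Q'(\ell)+O(k^{n-3})>0.$$
By \eqref{F}, $U(ky)$ is increasing in a fixed neighborhood of $1$, convex in a fixed neighborhood of $b$, and positive in between. So $U\geq0$ on $[k,\ell]$.
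\end{proof}

\begin{proof}[Proof of Theorem \ref{ruled}(b),(c)]
If $B$ acts on the $m$-th summand by $g(m)$ with $g$ affine, then $e_X(B)+\frac12e_D(B)=\mathcal I(g)$. Taking $g=c_k-\mathfrak c$ in (G2) gives $E_k\geq\mathcal E_k$.

For the upper bound, note that $M(H)$ is block diagonal whenever $H$ is. So we may apply (G2) on the space of block diagonal inner products, and consider only $B=\bigoplus B_m$. Let $V(m)g(m)$ be the invariant $e_D(B_m)$ for $(D,mL)$, and let $\hat g$ be the least concave majorant of $g$. Then $e_D(B)=V(\ell)\hat g(\ell)$.

Let $\Delta$ be an Okounkov body of $L$. Recording the degree $m$ as well identifies that of $A_k$ with $\{(x,x\xi):k\leq x\leq\ell,\ \xi\in\Delta\}$. Products of sections in the $m$-th summand show that $\mathcal G_B(m,\cdot)\geq\mathcal G_{B_m}$. The mean of $\mathcal G_B(x,x\xi)$ over $\xi$ is concave in $x$, so it dominates $\hat g$. Thus $e_X(B)\geq\int\hat gV$, and Lemma \ref{concave} gives
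$$\Ch(B)\geq\sum_m\mathfrak c(m)P(m)g(m)-c_k\tr B.$$
Let $\epsilon_m$ be the infimum balancing energy of $(D,mL)$, with no divisor. Then $V(m)g(m)\geq\frac{V(m)}{P(m)}\tr B_m-\epsilon_m\|B_m\|_2$. Hence
$$\Ch(B)\geq\sum_m(\mathfrak c(m)-c_k)\tr B_m-2\sum_m\epsilon_m\|B_m\|_2.$$
By Cauchy--Schwarz,
$$\mathcal E_k\leq E_k\leq\mathcal E_k+2\Big(\sum_{m=k}^\ell\epsilon_m^2\Big)^{1/2}.$$
Since $(D,L)$ is CSCK, the Bergman expansion \eqref{tyz} below shows that its $L^2$ embedding has center of mass $O(m^{-2})$ in operator norm. So $\epsilon_m^2=O(m^{n-4})$, which proves (b). Under the hypothesis of (c) we get the exact equality $E_k=\mathcal E_k$.

If $n=1$, then $D$ has genus at least two, and the hypothesis holds by \cite{Do1}. Here $F=(y-1)(b-y)^2/(b-1)^2$, $\sigma_1=-(2b+1)/(b-1)^2$ and $\sigma_2=0$. Substitution gives
\[\Gamma(p_0)=\frac{(b+2)(b^2+2)}{6(b^2-1)}>0.\qedhere\]
\end{proof}

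\section{Local Data}\label{s4}

\subsection{Basic settings}
Fix a small $\eta>0$, depending only on $n$ and $\delta$, and put
$$\Lambda=k^\eta,\qquad T_j=\sqrt k\,\Lambda^{-j},\qquad a_0=\lfloor\Lambda^2\sqrt k\rfloor,\qquad a_1=\lfloor\Lambda^4\sqrt k\rfloor.$$
We write $\epsilon(k)$ for $O(k^{-\infty})$. We write $\tO(k^{-p})$ for $O(\Lambda^Ck^{-p})$ with an exponent $C$ depending only on $n$.

Call a family $h_k=h_0e^{-\psi_k}$, with curvature $\omega_k$, \emph{admissible} if the following hold with constants independent of $k$.
\begin{enumerate}
\item[(A1)] $\omega_k$ is of Poincar\'e type, with potential $\psi_k$.
\item[(A2)] On $\{t\geq T_5\}$ we have $\psi_k=f(t)$, where $f=f_k$ satisfies $-f'\asymp t^{-1}$, $f''\asymp t^{-2}$ and $f^{(j)}=O(t^{-j})$ for $j\geq1$.
\item[(A3)] $\psi_k\geq f(T_5)-C$ on $\{t\leq T_5\}$.
\end{enumerate}
Put $x=-f'$, and define the momentum profile by $f''=\phi_k(x)$. On $\{t\geq T_5\}$ we have $\omega_k=\omega_0-x\theta+f''\frac i{2\pi}\partial t\wedge\bar\partial t$. We fix an admissible family, and let $H$ be the $L^2$ inner product of $h_k^k$ and $\omega_k^{n+1}/(n+1)!$.

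We use the Bergman expansion in its usual localized form. Let $(Y,\omega)$ be complete of dimension $m$ with bounded Ricci curvature. Take a line bundle with curvature $k\omega$ and the volume form $e^g\omega^m/m!$, with $g$ bounded. Suppose a local biholomorphism from the unit ball sends $0$ to $p$, pulls back $\omega$, $\omega^{-1}$ and $g$ to $C^\infty$-bounded tensors, and is injective on a ball of radius $ck^{-1/2}\Lambda$. Then
\begin{equation}\label{tyz}
e^g\rho=k^m\Big(1+\frac1k\Big(\frac{S(\omega)}2-\tr_\omega dd^cg\Big)+O(k^{-2})\Big)
\end{equation}
at $p$, with two derivatives, uniformly in these bounds. This follows from \cite{BBS}; see also \cite[Section 1]{SS}. Indeed the local kernel of \cite{BBS} has Gaussian decay, so cutting it off inside the smaller ball costs $\epsilon(k)$. Its comparison with the true kernel uses only H\"ormander's estimate.

The circles around $D$ have length $\asymp1/t$, so \eqref{tyz} applies to $\omega_k$ on $\{t\leq T_1\}$. There $\omega_{FS}=k\omega_k+O(k^{-1})$, and
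\begin{equation}\label{outer}
\rho^{-1}d\mu_{FS}=\Big(1-\frac{S(\omega_k)}{2k}+O(k^{-2})\Big)\frac{\omega_k^{n+1}}{(n+1)!}.
\end{equation}

\subsection{Estimates for $I_a$}
For real $1\leq a\leq2a_1$ put
$$I_a=\int_{T_5}^\infty e^{-at-kf}f''dt,\qquad\chi(a)=-\log I_a,\qquad d(a)=\frac1{k\phi_k(a/k)}.$$
Define $t_a$ by $x(t_a)=a/k$. By (A2), $t_a\asymp k/a$, $d(a)\asymp k/a^2$ and $d^{(j)}(a)=O(ka^{-2-j})$.

\begin{lem}\label{laplace}
We have $I_a\asymp k^{-1/2}t_a^{-1}e^{-at_a-kf(t_a)}$, and
$$\chi'(a)\asymp k/a,\qquad(\chi''+d)^{(j)}(a)=O(a^{-2-j})\quad(j\geq0).$$
For the probability measure $I_a^{-1}e^{-at-kf}f''dt$, the set $\{t\leq t_a/2\}$ has mass $\epsilon(k)$, and the mean of $(x-a/k)^j$ is $O(a/k^2)$ for each $j\geq1$.
\end{lem}
\begin{proof}
Substituting $t=t_a\tau$ gives
$$I_ae^{at_a+kf(t_a)}=t_a^{-1}\int e^{-k\Xi(\tau)}t_a^2f''(t_a\tau)d\tau,$$
where $\Xi(\tau)=f(t_a\tau)-f(t_a)-t_af'(t_a)(\tau-1)$. We have $\Xi(1)=\Xi'(1)=0$ and $\Xi''\asymp\tau^{-2}$. So the complement of $[\frac12,2]$ contributes $O(e^{-ck})$, also after differentiation in $a$.

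On $[\frac12,2]$ the phase and amplitude are bounded with all derivatives in $\tau$ and $\log a$. By Laplace's method with parameters, the right side is $\asymp k^{-1/2}t_a^{-1}$, and its logarithm has bounded derivatives in $\log a$. The first two derivatives of $at_a+kf(t_a)$ are $t_a$ and $-d(a)$, which gives the claims on $\chi$. Finally $x-a/k=-\Xi'/t_a$, and Laplace's method shows that $(\Xi')^j$ has mean $O(1/k)$.
\end{proof}

\subsection{Sections concentrated near $D$}\label{sections}
Let $1\leq a\leq a_1$ be an integer, and let $|\cdot|_0$ denote norms for the smooth metrics. Put $\omega_{D,a}=\omega_D-\frac ak\theta$. Let $dv_a$ be the mean of $(\omega_D-x\theta)^n/n!$ for the measure in Lemma \ref{laplace}. Then $dv_a=(1+O(a/k^2))\omega_{D,a}^n/n!$ in $C^\infty$. Give $H^0(D,kA-aD)$ the norm $\int_D|s|_0^2dv_a$. By \eqref{tyz} its Bergman function is
\begin{equation}\label{rhoa}
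\rho_a=k^n\Big(1+\frac{S_D}{2k}\Big)e^{r_a},\qquad\|r_a\|_{C^2}=\tO(k^{-3/2}).
\end{equation}

The curvature of $kA-aD$ on $X$ is at least $k\omega_0/2$. By the Ohsawa--Takegoshi--Manivel theorem \cite{Ma}, the minimal extension $s\mapsto\tilde s\in H^0(X,kA-aD)$ is uniformly bounded for the smooth $L^2$ norms. For unit $s$, Cauchy's estimates bound each derivative of $\tilde s$ by a power of $k$.

Let $U_a\subset\hcal_k$ consist of the sections $I_a^{-1/2}\tilde s\,s_D^a$ of $kA$. Let $R$ consist of the sections vanishing to order greater than $a_1$. Then
$$\hcal_k=U_1\oplus\dots\oplus U_{a_1}\oplus R.$$
Let $H'$ be the inner product that makes this sum orthogonal, equals $H$ on $R$, and is the norm of $s$ on $U_a$.

In a chart, \emph{freezing} means replacing the smooth metrics, the sections $\tilde s$ and the cutoff functions of a partition of unity by their values at $z=0$. On $\{t\geq T_5\}$, the volume form becomes
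$$f''dt\,\frac{d\arg z}{2\pi}\,\frac{(\omega_D-x\theta)^n}{n!}.$$
The relative errors in this form and in the weights are $O(k^Ce^{-t/3})$. So is the error in $\tilde s$, measured by $|\cdot|_0$, for unit $s$. The same holds for derivatives in $(\log z,w)$.

\begin{lem}\label{gram}
We have $(1-\epsilon(k))H\leq H'\leq(1+\epsilon(k))H$. A unit vector of $U_a$ has $L^2$ mass $\epsilon(k)$ on $\{t\leq t_a/2\}$. A unit vector $\sigma\in R$ satisfies
\begin{equation}\label{tail}
|\sigma|_0^2\leq k^Ce^{-t/2}e^{\chi(a_1)-a_1t}\qquad\text{on }\{t\geq T_3/2\}.
\end{equation}
\end{lem}
\begin{proof}
Let $\sigma\in U_a$ be a unit vector. On $\{t\leq T_5\}$, (A3) and Lemma \ref{laplace} give
$$|\sigma|^2_{h_k^k}\leq e^{Ck-k(f(T_5)-f(t_a))}\leq e^{C'k-ck\log\Lambda}=\epsilon(k).$$
On $\{t\geq T_5\}$ we freeze and integrate in $t$. This gives the norm of $\sigma$ and its concentration, up to $\epsilon(k)$. The frozen section is $z^a$ times a function of $w$. On each circle it is orthogonal to every section vanishing to order greater than $a$. Since $N=O(k^{n+1})$, the first assertion follows.

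Write a unit $\sigma\in R$ as $\sigma's_D^{a_1+1}$. On the shell $|t-t_{a_1+1}|\leq1/k$, the weight $e^{-(a_1+1)t-kf}f''$ is at least $k^{-C}I_{a_1+1}$. Apply the mean value inequality on polydiscs of radius $k^{-2}$ in $(\log z,w)$, and then the maximum principle in $z$. This gives $|\sigma'|_0^2\leq k^C/I_{a_1+1}$ for $t\geq T_3/2$. As $\chi(a_1+1)-\chi(a_1)=O(T_4)$, we obtain \eqref{tail}.
\end{proof}

The functions $\rho$ and the Fubini--Study metrics of $H$ and $H'$ agree up to factors $1+\epsilon(k)$. So the eigenvalues of $M(H)$ and $M(H')$ agree up to $\epsilon(k)$, and \eqref{outer} holds for $H'$. From now on we use $H'$.

\section{Calculations of $\mu_a$}\label{s5}

For real $t$, consider the probability distribution
$$p_a(t)=\frac{e^{\chi(a)-at}}{\sum_{j=1}^{a_1}e^{\chi(j)-jt}},\qquad1\leq a\leq a_1.$$
Its mean $\bar a(t)$ decreases from $a_1$ to $1$, and its variance is $\Var=-d\bar a/dt$.

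\begin{lem}\label{inner}
In each chart, on $\{t\geq T_3\}$, the measure $d\mu_{FS}$ differs by total mass $\epsilon(k)$ from a circle invariant measure of the form
$$\big(1+\tO(k^{-3/2})\big)\frac{(k\omega_D-\bar a\theta)^n}{n!}\,|d\bar a|\,\frac{d\arg z}{2\pi}.$$
\end{lem}
\begin{proof}
Discard $R$ and freeze. By \eqref{tail} and Cauchy's estimates, this changes the potential of $\omega_{FS}$ by $O(k^Ce^{-t/4})$ in $C^2$, in the coordinates $(\log z,w)$. Its Hessian is $O(k^C)$, so the measure changes by total mass $\epsilon(k)$.

Let $p'_a=(1+\tO(k^{-3/2}))p_a$ be the distribution proportional to $p_ae^{r_a}$. By \eqref{rhoa}, the frozen form is
$$k\omega_D+\sum_ap'_a(dd^cr_a-a\theta)+\sum_{a<j}p'_ap'_j(a-j)^2\frac i{2\pi}\xi_{aj}\wedge\bar\xi_{aj},$$
where $\xi_{aj}=\partial t-\partial(r_a-r_j)/(a-j)$. Use the coframe $(\partial t,dw)$, and note that $\Var\leq a_1^2$. The first diagonal entry is $(1+\tO(k^{-3/2}))\Var$. The mixed entries are $\tO(k^{-3/2})\Var$. The remaining block is $k\omega_D-\bar a\theta+\tO(k^{-1})$. Taking the determinant proves the lemma.
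\end{proof}

This reduces the problem to the integrals
$$\mu_a^{(i)}=\int_1^{a_1}p_a\,(\bar a-a)^i\,d\bar a,\qquad\mu_a=\mu_a^{(0)}.$$
Since $\chi''\leq-c\Lambda^{-8}$, all but $\epsilon(k)$ of the mass of $p(t)$ lies within $\Lambda^5$ of a mode. In particular $\mu_a^{(i)}=\tO(1)$ for $i\leq n$. Put
$$J_a=\sum_j(j-a)_+p_j-(\bar a-a)_+=\min\Big\{\sum_j(j-a)_+p_j,\ \sum_j(a-j)_+p_j\Big\}.$$
Taking second differences gives
\begin{equation}\label{second}
p_a=(1-|\bar a-a|)_++J_{a+1}-2J_a+J_{a-1}.
\end{equation}

\subsection{Inside}

\begin{lem}\label{inside}
Up to $\epsilon(k)$, we have $\mu_1=\frac12$ and $\mu_1^{(1)}=\frac16$, while $\mu_a=1$ and $\mu_a^{(1)}=0$ for $2\leq a\leq\sqrt k/\Lambda$.
\end{lem}
\begin{proof}
Clearly $J_0=J_1=0$. Let $2\leq a\leq\sqrt k/\Lambda+1$ and $i<a<j$. Concavity of $\chi$ gives
$$p_ip_j\leq e^{\chi(a+1)-2\chi(a)+\chi(a-1)}p_{i+1}p_{j-1}\leq e^{-c\Lambda^2}.$$
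The square of $J_a$ is at most the product of the two sums in the minimum. So $J_a=\epsilon(k)$ uniformly in $t$. Now integrate \eqref{second}.
\end{proof}

\subsection{Neck}
We first identify the function $W$ of \eqref{defW}.

\begin{lem}\label{theta}
For the distributions on $\mathbb Z$ proportional to $e^{-dj^2/2-jt}$, we have $\int_{\mathbb R}J_0\,d\bar a=W(d)$. The function $W$ is a decreasing diffeomorphism of $(0,\infty)$. It decays exponentially at infinity, and $W(d)=\frac1{2d}-\frac1{12}+O(d^\infty)$ at $0$. Both estimates hold with derivatives.
\end{lem}
\begin{proof}
Translating $t$ by $d$ shifts the distribution by one. So $\int J_0\,d\bar a=\int_0^1\sum_aJ_a\,d\bar a$. The piecewise affine interpolation of $j(j-1)/2$ has a unit jump of slope at each integer. Hence $\sum_aJ_a=\frac12(\Var+\bar a^2-\bar a)$ for $0\leq\bar a\leq1$, and
$$\int J_0\,d\bar a=\frac12\int_0^d\Var^2dt-\frac1{12}.$$
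Jacobi's triple product gives $\Var=\sum_{i\in\mathbb Z}\varpi(t+(i-\frac12)d)$, with $\varpi(t)=e^t/(1+e^t)^2$. An elementary integration gives $\varpi*\varpi=K$ and $K(0)=\frac16$. Thus $\int_0^d\Var^2dt=\sum_{i\in\mathbb Z}K(id)$, which proves the formula.

For $u>0$ we have $K'(u)=\int_0^\infty\varpi'(s)(\varpi(u-s)-\varpi(u+s))ds<0$, so $W'<0$. The decay is clear from \eqref{defW}. The expansion at $0$ follows by Poisson summation, since $K$ is a Schwartz function of integral one.
\end{proof}

Define
\begin{equation}\label{Gk}
G_k(s)=2W\big(d(s\sqrt k)\big)=2W\Big(\frac1{k\phi_k(s/\sqrt k)}\Big).
\end{equation}
By Lemma \ref{theta}, $G_k''(a/\sqrt k)=\epsilon(k)$ in the range of Lemma \ref{inside}.

\begin{lem}\label{neck}
For $\sqrt k/\Lambda\leq a\leq a_0$,
$$\mu_a=1+\frac1{2k}G_k''(a/\sqrt k)+\tO(k^{-3/2}),\qquad\mu_a^{(1)}=\tO(k^{-1/2}).$$
\end{lem}
\begin{proof}
Let $l=\lceil4\Lambda^5\rceil$. For a vector $\xi=(\xi_j)_{|j|\leq l}$, use the distributions proportional to $e^{\xi_j-jt}$ to define
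$$\mathcal W[\xi]=\int J_0\,d\bar a=\int\sum_jj_+p_j\Var\,dt-\frac{l^2}2,\qquad\mathcal N[\xi]=\int p_0\,\bar a\Var\,dt.$$
Both are unchanged when an affine function of $j$ is added to $\xi$. Each $\xi$-derivative of $p_j$ is $O(p_j)$. Also $\Var=\sum_{i<j}p_ip_j(i-j)^2$ and $\int\Var\,dt=2l$. So the derivatives of $\mathcal W$ and $\mathcal N$ up to order three are $\tO(1)$, uniformly in $\xi$.

Put $\xi_j(a)=\chi(a+j)-\chi(a)-j\chi'(a)$ and $\xi_j^0(a)=-d(a)j^2/2$. We claim that, up to $\epsilon(k)$,
$$\int J_a\,d\bar a=\mathcal W[\xi(a)],\qquad\mu_a^{(1)}=\mathcal N[\xi(a)],\qquad W(d(a))=\mathcal W[\xi^0(a)].$$
If a mode is at distance at least $2\Lambda^5$ from $a$, then $J_a$ and $p_a$ are $\epsilon(k)$, both before and after truncation to $[a-l,a+l]$. The other values of $t$ fill an interval of length $O(k)$. There, truncation changes the distribution, its mean and its variance by $\epsilon(k)$. The same argument applies to the theta series. This proves the claim, also with $a\pm1$ in place of $a$.

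By Lemma \ref{laplace} and Taylor's formula, for $i=0,1,2$,
$$\partial_a^i\xi^0=\tO(k^{-i/2}),\qquad\partial_a^i(\xi-\xi^0)=\tO(k^{-(i+1)/2}).$$
Hence $\partial_a^2(\mathcal W[\xi]-\mathcal W[\xi^0])=\tO(k^{-3/2})$. The second difference of $W(d(a))$ is $\frac1{2k}G_k''(a/\sqrt k)+\tO(k^{-2})$. Integrating \eqref{second} gives the first assertion. The second follows because $\mathcal N[\xi^0]=0$, by the symmetry $(j,t)\mapsto(-j,-t)$.
\end{proof}

\subsection{The remaining entries}
Put $U'=R\oplus\bigoplus_{a>a_0}U_a$.

\begin{prop}\label{blocks}
In the decomposition $U_1\oplus\dots\oplus U_{a_0}\oplus U'$, the off-diagonal blocks of $M(H')$ are $\epsilon(k)$. In operator norm, the block on $U_a$ is
\begin{equation}\label{Ua}
c_k+\frac1k\Big(\frac12G_k''(a/\sqrt k)-\alpha-\frac\nu6\mathbf 1_{a=1}\Big)+\tO(k^{-3/2}).
\end{equation}
For a unit vector $\sigma\in U'$,
\begin{equation}\label{Up}
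\langle M\sigma,\sigma\rangle=c_k-\frac1{2k}\int_{t\leq T_1}(S(\omega_k)-\bar S)|\sigma|^2_{h_k^k}\frac{\omega_k^{n+1}}{(n+1)!}+O(k^{-2}).
\end{equation}
\end{prop}
\begin{proof}
Comparing consecutive terms and using $\chi'\asymp k/a$, we get
$$p_a\leq e^{t-cT_2}\quad(a\leq a_0),\qquad p_a\leq e^{CT_2-t}\quad(a>a_0).$$
By the second bound and \eqref{tail}, a unit $\sigma\in U'$ has $|\sigma|^2/\rho=\epsilon(k)$ on $\{t\geq T_1\}$. So this region contributes $\epsilon(k)$ both to $\langle M\sigma,\sigma\rangle$ and to the $L^2$ norm. Now \eqref{outer} gives \eqref{Up}.

Let $a\leq a_0$, and let $\sigma\in U_a$ correspond to a unit section $s$. By Lemma \ref{gram}, \eqref{outer} and Cauchy--Schwarz, the region $\{t\leq T_3\}$ contributes $\epsilon(k)$ to every entry involving $\sigma$. On $\{t\geq T_3\}$, entries involving $R$ are $\epsilon(k)$ by \eqref{tail}. Entries between $U_a$ and $U_j$, $j\neq a$, are $\epsilon(k)$ by Lemma \ref{inner} and integration in $\arg z$.

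After freezing, $|\sigma|^2/\rho=p'_a|s|_0^2/\rho_a$. The first bound on $p_a$ lets us extend the integration to all real $t$. So
\begin{align*}
\langle M_X\sigma,\sigma\rangle&=\Big(1-\frac{S_D}{2k}\Big)\int_D|s|_0^2\int_1^{a_1}p_a\frac{(\omega_{D,a}-\frac{\bar a-a}k\theta)^n}{n!}d\bar a+\tO(k^{-3/2})\\
&=\Big(1-\frac{S_D}{2k}\Big)\Big(\mu_a-\frac\nu k\mu_a^{(1)}\Big)+\tO(k^{-3/2}).
\end{align*}
The operator $M_D$ is supported on $U_1$, where it is $1-S_D/2k+\tO(k^{-3/2})$ by \eqref{rhoa}. Lemmas \ref{inside} and \ref{neck} now give \eqref{Ua}.
\end{proof}

\subsection{Balancing energy}

\begin{proof}[Proof of Theorem \ref{ruled}(a)]
The Hwang--Singer metric is itself admissible. Put $\Upsilon(s)=\frac{d^2}{ds^2}W(s^{-2})-1$. By Lemma \ref{theta}, $\Upsilon$ tends to $-1$ at $0$ and decreases rapidly at infinity. By \eqref{hsprof},
$$\tfrac12G_k''(s)-\alpha=\alpha\Upsilon(\sqrt\alpha\,s)+\tO(k^{-1/2})\qquad(0<s\leq\Lambda^2).$$
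On $U'$ we have $M-c_k=O(k^{-2})$. Also $\dim U_a=vk^n(1+\tO(k^{-1/2}))$. Proposition \ref{blocks} therefore gives
$$\|M-c_k\|_2^2=v\alpha^2k^{n-2}\sum_{a\leq a_0}\Upsilon\big(a\sqrt{\alpha/k}\big)^2+\tO(k^{n-2}).$$
The sum is a Riemann sum, asymptotic to $\sqrt{k/\alpha}\int_0^\infty\Upsilon^2$.
\end{proof}

We return to a general pair. The idea is to prescribe $G_k$ and then solve \eqref{Gk} for the profile.

\begin{prop}\label{barrier}
There is $C_0$ such that, for each $0<\beta<1$, some admissible family satisfies, for all large $k$,
\begin{align}
G_k''(s)&\leq2\alpha-c_\beta k^{-\delta/4}\Lambda^{-2}&&\text{for }0<s\leq\Lambda^2,\label{b1}\\
S(\omega_k)&\geq\bar S-C_0\beta k^{-1/2}&&\text{on }\{t\leq T_1\},\label{b2}
\end{align}
where $c_\beta>0$.
\end{prop}
\begin{proof}
\emph{The profile.} The function $2W(s^{-2})$ is flat at $0$, and has positive second derivative nearby. So we can choose $s_0\in(0,\beta)$ and a smooth increasing $G>0$ on $(0,\infty)$ with $0\leq G''\leq2\alpha$ such that
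$$G=2W(s^{-2})\text{ and }G''\leq\alpha\text{ on }(0,s_0],\qquad G''=2\alpha\text{ on }[\beta,\infty).$$
For $s\geq\beta$ we have $G=\alpha s^2-\beta's+\beta''$, with $0\leq\beta'\leq2\alpha\beta$ and $\beta''=O(1)$. Let $\zeta$ be a cutoff equal to $0$ on $(0,s_0/2]$ and $1$ on $[s_0,\infty)$. Put
$$G_k(s)=G(s)-\beta k^{-\delta/4}\zeta(s)s^{1+\delta/2}.$$
For large $k$ this is positive and satisfies \eqref{b1}.

Define $q_k$ by $2W(1/q_k)=G_k$, and put $\phi_k(x)=k^{-1}q_k(\sqrt kx)$. Then \eqref{Gk} holds. We have $q_k=s^2$ near $0$, and $q_k=G_k+\frac16+O(s^{-\infty})$ at infinity by Lemma \ref{theta}. Hence $\phi_k\asymp x^2$ and $(x\partial_x)^j\phi_k=O(x^2)$, uniformly in $k$.

Write $\gamma=\beta k^{-1/2}$. For $x\geq c/T_1$, with derivatives,
\begin{equation}\label{prof}
\phi_k(x)=\alpha x^2-\beta'k^{-1/2}x-\gamma x^{1+\delta/2}+\frac{\beta''+1/6}k+\epsilon(k).
\end{equation}
In this range $1/k\leq\gamma x$ for large $k$.

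\emph{The metric.} Define $x(t)$ and $f_k$ by
$$t=\int_x^\infty\frac{dy}{\phi_k(y)},\qquad f_k'=-x,\qquad f_k(1)=0.$$
Then $f_k''=\phi_k(x)$, and the bounds in (A2) hold for $t\geq1$. For $1\leq t\leq2T_1$, \eqref{prof} gives $x=(\alpha t)^{-1}(1+O(\gamma t))$, with all $t\partial_t$-derivatives. So $g_k=f_k+\alpha^{-1}\log t$ satisfies
\begin{equation}\label{gk}
(t\partial_t)^jg_k'=O(\gamma)\qquad(j\geq0,\ 1\leq t\leq2T_1).
\end{equation}
The constants in \eqref{gk}, and in the curvature estimates below, do not depend on $\beta$ once $k$ is large.

Take $u$ from Lemma \ref{pot}, and a cutoff $\zeta_1$ equal to $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Set
$$\psi_k=f_k(t)+\zeta_1(t/T_5)u.$$
On $\{t\leq2T_1\}$ we have
$$\omega_k=\omega+dd^cg_k(t)+O_\infty(T_5^{-\delta}),$$
and the last term is supported in $\{t\geq T_5/2\}$. Since $\gamma T_1\to0$, this is a small perturbation of $\omega$. On $\{t\geq T_5\}$ the potential is $f_k(t)$. So (A1) and (A2) hold. Condition (A3) holds because $f_k$ decreases and $u$ is bounded.

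\emph{The scalar curvature.} On a fixed compact subset of $X\setminus D$, $S(\omega_k)=\bar S+O(\gamma)$. In a chart near $D$, \eqref{gk} gives $g_k(t)=O_\infty(\gamma t)$ and $g_k(t)-g_k(t_0)=O_\infty(\gamma)$. Scalar curvature is a smooth function of the $2$-jet of the metric. So \eqref{auv} implies
$$S(\omega+dd^cg_k(t))-S(\omega)=S(\omega_\times+dd^cg_k(t_0))-S(\omega_\times)+O(\gamma t^{1-\delta}).$$
The metric $\omega_\times+dd^cg_k(t_0)=\omega_D+dd^cf_k(t_0)$ is a product, with scalar curvature $S_D-\phi_k''(x(t_0))$. By \eqref{prof}, $2\alpha-\phi_k''\geq c\gamma t^{1-\delta/2}$. Hence, for $t\leq T_1$,
$$S(\omega_k)-\bar S\geq c\gamma t^{1-\delta/2}-C\gamma t^{1-\delta}-CT_5^{-\delta}\mathbf 1_{t\geq T_5/2}.$$
For small $\eta$ we have $\gamma T_5^{1-\delta/2}=\beta\Lambda^{-5}T_5^{-\delta/2}\gg T_5^{-\delta}$. So half of the first term absorbs the last one. Since $\frac c2t^{1-\delta/2}-Ct^{1-\delta}$ is bounded below, \eqref{b2} follows.
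\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{blocks} to this family. Since $\delta<1$ and $\eta$ is small, the gain in \eqref{b1} exceeds the error in \eqref{Ua}. The diagonal blocks of $M$ are therefore bounded above as follows:
\begin{itemize}
\item by $c_k+(\kappa+o(1))/k$ on $U_1$;
\item by $c_k$ on $U_a$, for $2\leq a\leq a_0$;
\item by $c_k+\frac12C_0\beta k^{-3/2}+O(k^{-2})$ on $U'$, using \eqref{b2}.
\end{itemize}
If $\Pi_1$ is the orthogonal projection to $U_1$, it follows that
$$M(H')\leq c_k+C_0\beta k^{-3/2}+\frac{\kappa+\beta}k\Pi_1.$$
We have $\dim U_1\sim vk^n$ and $N\asymp k^{n+1}$. So Proposition \ref{onesided} gives
$$\limsup k^{1-n/2}E_k\leq\tfrac23\kappa\sqrt v+C\beta,$$
with $C$ independent of $\beta$. Let $\beta\to0$. With Proposition \ref{lower}, this proves the formula for connected $D$.

If $D$ has several components, we make the construction near each $D_j$, with its own $\alpha_j$. We cut $g_k$ off outside a fixed neighborhood of $D_j$, which costs $O(\gamma)$ in \eqref{b2}. Condition (A3) is needed only in that neighborhood. In Section \ref{sections} we extend sections from $D_j$ to sections of $kA-aD_j-\lfloor ck\rfloor(D-D_j)$, for a small fixed $c>0$. Outside the neighborhood, the resulting sections of $kA$ have squared norm at most $e^{Ck}/I_a=\epsilon(k)$. Near the other components they vanish to order greater than $a_1$, so they obey \eqref{tail}. Proposition \ref{blocks} then holds with one set of blocks for each $j$. The same argument gives the bound $\frac23(\sum v_j\kappa_j^2)^{1/2}$.

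For $|kA|$, replace $A$ by $A+D/k$, and add $\theta/k$ to $\omega_0$, $\omega_D$ and $\omega_k$. This changes the scalar curvatures and $\tr_{\omega_D}\theta$ by $O(1/k)$, which the error terms above absorb. The proof of Proposition \ref{lower} is unchanged. The examples were constructed in Section \ref{s2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aoi} T. Aoi, \emph{A conical approximation of constant scalar curvature K\"ahler metrics of Poincar\'e type}, preprint, 2022.
\bibitem{Au} H. Auvray, \emph{Asymptotic properties of extremal K\"ahler metrics of Poincar\'e type}, arXiv:1401.0123.
\bibitem{AMM} H. Auvray, X. Ma, G. Marinescu, \emph{Quotient of Bergman kernels on punctured Riemann surfaces}, arXiv:2004.03858.
\bibitem{BBS} R. Berman, B. Berndtsson, J. Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. 46 (2008).
\bibitem{BC} S. Boucksom, H. Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011).
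\bibitem{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).
\bibitem{Do1} S. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. 59 (2001).
\bibitem{Do2} S. Donaldson, \emph{Lower bounds on the Calabi functional}, J. Differential Geom. 70 (2005).
\bibitem{HiS} H. Hirai, K. Sakabe, \emph{Gradient descent for unbounded convex functions on Hadamard manifolds and its applications to scaling problems}, arXiv:2404.09746.
\bibitem{HS} A. Hwang, M. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. 354 (2002).
\bibitem{KLM} M. Kapovich, B. Leeb, J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and stability inequalities for weighted configurations at infinity}, arXiv:math/0311486.
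\bibitem{Ko} R. Kobayashi, \emph{K\"ahler--Einstein metric on an open algebraic manifold}, Osaka J. Math. 21 (1984).
\bibitem{Ma} L. Manivel, \emph{Un th\'eor\`eme de prolongement $L^2$ de sections holomorphes d'un fibr\'e hermitien}, Math. Z. 212 (1993).
\bibitem{Na} S. Nakamura, \emph{Logarithmic Chow semistability of polarized toric manifolds}, arXiv:1703.09998.
\bibitem{Ono} H. Ono, \emph{Algebro-geometric semistability of polarized toric manifolds}, Asian J. Math. 17 (2013).
\bibitem{RT} J. Ross, R. Thomas, \emph{A study of the Hilbert--Mumford criterion for the stability of projective varieties}, J. Algebraic Geom. 16 (2007).
\bibitem{Sun} J. Sun, \emph{Projective embedding of pairs and logarithmic K-stability}, arXiv:1706.03312.
\bibitem{Sun2} J. Sun, \emph{Bergman kernels of the Cheng--Yau metrics on quasi-projective manifolds}, arXiv:2407.07483.
\bibitem{SS} J. Sun, S. Sun, \emph{Projective embedding of log Riemann surfaces and K-stability}, arXiv:1605.01089.
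\bibitem{SSun} S. Sun, \emph{Note on K-stability of pairs}, Math. Ann. 355 (2013).
\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Extremal metrics and K-stability}, Ph.D. thesis, Imperial College, 2006.
\end{thebibliography}

\end{document}
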